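\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pts}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\title[Ehrhart quasipolynomials of polytopal complexes]{Ehrhart quasipolynomials of polytopal complexes are characterized by counting denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breuer characterized the Ehrhart polynomials of integral partial polytopal complexes by the non-negativity of their $f^*$-vectors. For rational complexes he obtained a necessary condition.

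We give necessary and sufficient conditions in the rational case. For $d\geq3$, an integer-valued quasipolynomial of degree $d$ is the Ehrhart function of a rational partial polytopal complex in $\RR^d$ if and only if its leading coefficient is a positive constant, its second coefficient satisfies the symmetry forced by reciprocity, and its M\"obius transform is non-negative. One further condition characterizes complexes that are closed under taking faces. In dimension two there is an additional arithmetic obstruction, which we determine. It follows that period collapse can produce negative $f^*$-coefficients. The main tools are a comparison theorem for complexes of different volume and a construction of all periodic functions from triangles and pyramids.
\end{abstract}

\section{Introduction}

A \emph{rational partial polytopal complex}, or \emph{partial complex} for short, is a finite disjoint union $X\subset\RR^n$ of relatively open rational polytopes. By Ehrhart's theorem, its \emph{Ehrhart function} $L_X(k)=\#(\ZZ^n\cap kX)$ agrees for $k\geq 1$ with a quasipolynomial
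\[
L(k)=c_d(k)k^d+\dots+c_1(k)k+c_0(k),
\]
where the $c_j$ are periodic functions on $\ZZ$. Which quasipolynomials arise?

When all vertices are integral, the answer is due to Breuer \cite{Br}: exactly the polynomials $\sum_i f_i^*\binom{k-1}{i}$ with non-negative integers $f_i^*$. This positivity has since been extended to valuations \cite{JS}, and supplemented by inequalities for convex lattice polytopes \cite{BDHV}. For rational vertices, Breuer shows that the constituents of $L_X$ have non-negative $f^*$-vectors, but this condition is not sufficient. Other work on the rational case has concentrated on the periods of the $c_j$ \cite{McM,BSW,MR,McA} and on polygons \cite{MM}. The characterization problem is discussed in \cite{MR,McA}, for convex polytopes and for non-convex balls; \cite{MR} reports a solution by Herrmann for half-integral, not necessarily convex polygons.

In this article we characterize the Ehrhart functions of rational complexes. The role of the $f^*$-coefficients is taken over by the M\"obius transform
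\[
P_L(n)=\sum_{e\mid n}\mu(n/e)L(e).
\]
The \emph{denominator} of a rational point $z$ is the least $n\geq1$ such that $nz$ is integral, and $P_{L_X}(n)$ counts the points of denominator $n$ in $X$.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $L$ be an integer-valued quasipolynomial of degree $d$ with period $m$. Then $L$ is the Ehrhart function of a partial complex in $\RR^d$ if and only if
\begin{enumerate}[\rm(A)]
\item $c_d$ is a positive constant,
\item $c_{d-1}(k)+c_{d-1}(-k)$ depends only on $\gcd(k,m)$, and
\item $P_L(n)\geq0$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

This is a finite test, because (A) implies $P_L(n)>0$ for all $n$ beyond an effective bound. The three conditions are easily seen to be necessary, and the work lies in showing that there are no others.

The complexes that realize a given $f^*$-vector in \cite{Br} have missing faces. We can also decide when $L$ is realized by a polytopal complex in the usual sense. Write $L^-(k)=L(-k)$.

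\begin{theorem}\label{thm:closed}
Let $L$ be an integer-valued quasipolynomial of degree $d\geq3$ with constant leading coefficient. Then $L$ is the Ehrhart function of a rational polytopal complex in some $\RR^n$ if and only if it satisfies {\rm(A)}, {\rm(B)}, {\rm(C)} and
\begin{enumerate}[\rm(D)]
\item $P_{L^-}(n)=0$ whenever $P_L(n)=0$.
\end{enumerate}
\end{theorem}

For polynomials we get a direct counterpart of Breuer's characterization.

\begin{corollary}\label{cor:poly}
An integer-valued polynomial $L$ is the Ehrhart function of a rational partial polytopal complex if and only if $P_L(n)\geq0$ for all $n\geq1$.
\end{corollary}

This class is strictly larger than the integral one: there is a rational polytopal complex whose Ehrhart function is the polynomial with $f^*$-vector $(1,2,-1,1)$.

The bound $d\geq3$ in Theorems~\ref{thm:main} and~\ref{thm:closed} is sharp. To describe what happens in the plane, let $\eps_e(k)$ be $1$ if $e\mid k$ and $0$ otherwise. Let $W$ be the group generated by the functions $\eps_e(k)$ and $\eps_e(k)\fl{\alpha k}$ for $e\geq1$ and $\alpha\in\QQ$.

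\begin{theorem}\label{thm:plane}
An integer-valued quasipolynomial $L$ of degree $2$ is the Ehrhart function of a partial complex in $\RR^2$ if and only if it satisfies {\rm(A)} and {\rm(C)}, and $L-L^-\in W$.
\end{theorem}

The last condition is sensitive to class numbers. Let $\delta$ be the indicator function of $1+23\ZZ$. Then $k^3+\delta(k)$ and $k^2+\delta(k)+\delta(-k)$ are Ehrhart functions, but $k^2+\delta(k)$ is not, because $\QQ(\sqrt{-23})$ has class number $3$.

In an ambient space of higher dimension, the constituents of $L_X$ can have different degrees. The next theorem covers this case too. Let $D_j$ be the set of integers at which the constituent of $L$ has degree $j$. A \emph{gcd-function} is a rational linear combination of the $\eps_e$.

\begin{theorem}\label{thm:general}
An integer-valued quasipolynomial $L$ is the Ehrhart function of a partial complex in some $\RR^n$ if and only if it satisfies {\rm(C)} and the following.
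\begin{enumerate}[\rm(a)]
\item Some finite sum of terms $v\,\eps_e(k)k^j$ with rational $v>0$ has the same leading term as $L$ on every residue class of a common period.
\item For $j\geq3$, the function $c_{j-1}+c_{j-1}^-$ agrees on $D_j$ with a gcd-function.
\item $L-L^-$ agrees on $D_2$ with an element of $W$.
\item Outside $\bigcup_{j\geq2}D_j$, $L$ agrees with the Ehrhart function of a partial complex of dimension at most $1$.
\end{enumerate}
\end{theorem}

Condition (d) is a reduction to dimension one rather than a numerical test. It is void if all constituents have degree at least $2$. We do not characterize the Ehrhart functions of convex polytopes, of balls, or of closed complexes with integral vertices.

The proofs have a geometric and an arithmetic half. The geometric half says that one can subtract Ehrhart functions.

\begin{theorem}\label{thm:compare}
Let $d\geq2$ and let $X,Y\subset\RR^d$ be partial complexes with $\vol Y<\vol X$. Then $L_X-L_Y$ is the Ehrhart function of a partial complex in $\RR^d$ if and only if, for every $n$, $X$ has at least as many points of denominator $n$ as $Y$.
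\end{theorem}

Its proof uses piecewise unimodular maps, in the tradition of Haase and McAllister \cite{HM}. The closest result we know is that of Liu, Tang and Tao \cite[Lemma~4.1, Proposition~4.2]{LTT}. They use shears, as we do, to embed sets of sufficiently small volume, up to finitely many points, in a polytope containing a unit lattice segment. In Theorem~\ref{thm:compare} the set $X$ is arbitrary and the volume bound is optimal, but the conclusion concerns only Ehrhart functions.

The arithmetic half determines which functions are differences of Ehrhart functions. Its core, Lemma~\ref{lem:washington}, is an elementary special case of the argument behind Washington's non-vanishing theorem for generalized Bernoulli numbers \cite{Wa}. The idea of applying such a theorem to Dedekind-type sums modulo a prime comes from Stevens \cite{St}.

\bigskip

Section~\ref{sec:prelim} fixes notation, proves the necessary conditions and verifies the examples. Section~\ref{sec:pack} contains the geometric half and Section~\ref{sec:group} the arithmetic half. We combine them for partial complexes in Section~\ref{sec:partial} and for closed complexes in Section~\ref{sec:closed}.

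\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry}

A \emph{cell} is a relatively open rational polytope. Partial complexes are closed under finite unions, differences, products and closure. The compact ones are the supports of rational polytopal complexes. Boxes are rational and axis-parallel, open boxes are non-empty, and neighborhoods are partial complexes. Distances are taken in the maximum norm.

A \emph{unimodular map} is a map $y\mapsto Ay+b$ with $A\in GL_d(\ZZ)$ and $b\in\ZZ^d$. Such maps preserve denominators and Ehrhart functions. For $d\geq2$, they act transitively on the points of denominator $n$, since each such point is congruent modulo $\ZZ^d$ to $a/n$ for a primitive vector $a$. We write $X+Y$ for a disjoint union of lattice translates of $X$ and $Y$. We also use that every rational fan has a refinement into unimodular cones \cite[Theorem~11.1.9]{CLS}.

Given a finite set $\Phi$ of positive integers, we call a partial complex \emph{admissible} if its closure contains no point with denominator in $\Phi$. Only Theorem~\ref{thm:closed} needs $\Phi\neq\emptyset$.

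\subsection{Ehrhart theory}

We regard Ehrhart functions as quasipolynomials on all of $\ZZ$. The \emph{index} of a cell $\sigma$ is the least $e\geq1$ such that $e\cdot\aff\sigma$ contains a lattice point. If $\sigma$ has dimension $j$ and index $e$, then $L_\sigma$ vanishes off $e\ZZ$ and has leading term $v\,\eps_e(k)k^j$ with rational $v>0$. Ehrhart--Macdonald reciprocity states that $L_\sigma^-=(-1)^jL_{\overline\sigma}$. See \cite{BR}.

Let $\Pts$ be the group generated by the $\eps_e$, which are the Ehrhart functions of points. A function of period $m$ is a gcd-function if and only if it depends only on $g=\gcd(k,m)$. Indeed, M\"obius inversion gives one direction. For the other, note that $k\equiv gu\pmod m$ for some $u$ prime to any given finite set of integers $e$. M\"obius inversion also shows that integer-valued gcd-functions lie in $\Pts$. The group $W$ is stable under multiplication by $\Pts$ and under the substitutions $k\mapsto tk$.

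\begin{lemma}\label{lem:nec}
Let $j\geq1$ and let $L$ be an integer combination of Ehrhart functions of cells of dimension at most $j$. Then $c_{j-1}+c_{j-1}^-$ is a gcd-function. If $j=1$ then $L\in W$, and if $j=2$ then $L-L^-\in W$. If the cells are admissible, then $P_L$ and $P_{L^-}$ vanish on $\Phi$.
\end{lemma}

\begin{proof}
For a $j$-dimensional cell, $L_\sigma-(-1)^jL^-_\sigma=-L_{\partial\sigma}$. The coefficient of $k^{j-1}$ is $c_{j-1}+c_{j-1}^-$ on the left and a gcd-function on the right. Cells of lower dimension contribute gcd-functions to $c_{j-1}$.

If $\sigma$ is a segment of index $e$, then $e\sigma$ is unimodularly equivalent to an interval $(a,b)$ on a coordinate axis. So $L_\sigma(k)$ equals $\eps_e(k)(\fl{bk/e}-\fl{ak/e})$ up to an element of $\Pts$. This gives the claim for $j=1$, and reciprocity then gives the claim for $j=2$. The last claim also follows from reciprocity.
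\end{proof}

Let $\Gamma_d^\Phi$ be the group generated by the Ehrhart functions of admissible partial complexes in $\RR^d$, and put $\Gamma_d=\Gamma_d^\emptyset$. We have $\Gamma_d^\Phi\subset\Gamma^\Phi_{d+1}$ and $\Gamma_a\Gamma_b\subset\Gamma_{a+b}$. Moreover $\Gamma_0=\ZZ$, and $\Gamma_1$ contains all $\eps_e$ and all $\fl{\alpha k}$ with $\alpha\in\QQ$.

\subsection{Counting points by denominator}

Let $J_d(n)=n^d\prod_{p\mid n}(1-p^{-d})$, the M\"obius transform of $k^d$. If $d\geq2$ and (A) holds, then
\begin{equation}\label{eq:growth}
P_L(n)=c_dJ_d(n)+O(n^{d-1}\log n)>0\qquad\text{for large }n.
\end{equation}

\begin{lemma}\label{lem:points}
Let $Z\subset\RR^d$ be a partial complex, $d\geq1$. If $L-L_Z\in\Pts$ and $L$ satisfies {\rm(C)}, then $L$ is the Ehrhart function of a partial complex in $\RR^d$.
\end{lemma}

\begin{proof}
Write $L=L_Z+\sum n_e\eps_e$. Then $P_{L_Z}(e)+n_e=P_L(e)\geq0$. So for each $e$ we can add $n_e$ points of denominator $e$ to $Z$, or remove $-n_e$ such points.
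\end{proof}

\subsection{Two examples}

The polynomial with $f^*$-vector $(1,2,-1,1)$ is
\[
L(k)=(k^3-9k^2+32k-18)/6.
\]
The first eight values of $P_L$ are $1,2,3,2,6,5,17,24$. For $n\geq9$ we have $6P_L=J_3-9J_2+32J_1>0$, since $J_3(n)\geq nJ_2(n)$. By Theorem~\ref{thm:closed}, $L$ is the Ehrhart function of a rational polytopal complex. The proof of rational non-negativity in \cite{Br} uses a period $m$ for which $mX$ is integral. The example shows that an arbitrary period will not do.

Now let $L(k)=k^2+\delta(k)$, with $\delta$ the indicator function of $1+23\ZZ$. Its constituents have non-negative $f^*$-vectors, and (A) and (B) hold. So does (C): if $n$ has $\omega$ distinct prime factors, then $J_2(n)\geq3^\omega$, while at most $2^\omega/2$ divisors $e$ have $\mu(n/e)=-1$. We claim that $A=\delta-\delta^-\notin W$. By Lemma~\ref{lem:nec}, $L$ is then not an Ehrhart function in any ambient space.

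Suppose $A$ is an integer combination of generators of $W$. Choose $b\geq1$ and $t\equiv1\pmod{23}$ such that $23^bt$ is divisible by all $e$, and by the denominators of all $\alpha$, that occur. For $k$ prime to $23$ we have $A(k)=A(tk)$, and $\eps_e(tk)$ does not depend on $k$. As $A$ is bounded, we get for these $k$
\[
A(k)=\text{const}-\sum_i n_i\{\beta_ik\},\qquad n_i\in\ZZ,\quad\beta_i\in23^{-b}\ZZ,
\]
where braces denote the fractional part. Multiply by the Legendre symbol $\chi(k)$ modulo $23$ and sum over $0<k<23^b$. The left side gives $2\cdot23^{b-1}$. The constant and the integral $\beta_i$ give $0$. Since $\sum_{k=1}^{22}\chi(k)k=-3\cdot23$, a fraction $\{ak/23^j\}$ with $23\nmid a$ and $j\geq1$ gives $-3\chi(a)23^{b-j}$. So $3$ divides $2\cdot23^{b-1}$, a contradiction.

\section{Packing a complex into one of larger volume}\label{sec:pack}

In this section $d\geq2$ and $\Phi$ is fixed. We say that $Y$ \emph{packs} into $X$ if $Y$ can be cut into finitely many partial complexes whose images under unimodular maps are disjoint subsets of $X$. For admissible $X$ and $Y$, we write $Y\preceq X$ if
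\[
L_X-L_Y-L_Z\in\Pts\quad\text{for some admissible }Z\subset\RR^d.
\]
This relation is transitive and compatible with sums, and it holds if $Y$ packs into $X$. Our goal is the following.

\begin{proposition}\label{prop:compare}
If $X,Y\subset\RR^d$ are admissible and $\vol Y<\vol X$, then $Y\preceq X$.
\end{proposition}

Let $\Sigma_\eta$ be the discrete set of rational numbers with denominator at most $1/\eta$. Away from this set, translations can be approximated by shears.

\begin{lemma}\label{lem:shear}
Suppose $y_i\notin\Sigma_\eta$ for all $y\in\overline Y$, and let $\tau\in\RR^d$ with $\tau_i=0$. Then there is an injective piecewise unimodular map on $Y$ that sends each $y$ to within distance less than $\eta$ of $y+\tau$ and preserves every coordinate in which $\tau$ vanishes.
\end{lemma}

\begin{proof}
If $x\notin\Sigma_\eta$, then $\ZZ x+\ZZ$ meets every open interval of length $2\eta$. So there are $a,b\in\ZZ^d$, vanishing wherever $\tau$ does, with $|xa+b-\tau|<\eta$. This inequality persists near $x$. By compactness, we can cut $Y$ according to $y_i$ into finitely many pieces, on each of which one pair $(a,b)$ works. On that piece, apply $y\mapsto y+y_ia+b$. These maps preserve $y_i$, so the images are disjoint.
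\end{proof}

\begin{lemma}\label{lem:small}
For every open box $U$ there is $\rho>0$, and for every $r\geq1$ there is then $\eta\in(0,\rho]$, with the following property. Suppose that each of $Y_1,\dots,Y_r$ has diameter at most $\rho$, that its last coordinate varies by at most $\eta$, and that the first coordinate avoids $\Sigma_\eta$ on its closure. Then $Y_1+\dots+Y_r$ packs into $U$.
\end{lemma}

\begin{proof}
Let $U$ contain the closed cube of radius $3\rho$ around $c$. Choose distinct irrational numbers $t_1,\dots,t_r$ within $\rho$ of $c_d$. Choose $\eta\leq\rho$ such that the intervals $I_s=[t_s-2\eta,t_s+2\eta]$ are disjoint and miss $\Sigma_\rho$. Lemma~\ref{lem:shear} with $i=1$ moves the last coordinate of $Y_s$ into $I_s$ and fixes the others. A second application, with $i=d$ and tolerance $\rho$, moves the other coordinates to within $2\rho$ of those of $c$. The images lie in $U$ and are separated by their last coordinates.
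\end{proof}

\begin{lemma}\label{lem:thin}
Let $K$ be a finite union of closed boxes of dimension less than $d$, and let $U$ be an open box. There is a finite set $F\subset K\cap\QQ^d$ such that for every neighborhood $N_F$ of $F$ there is a neighborhood $N$ of $K$ for which $N\setminus N_F$ packs into $U$.
\end{lemma}

\begin{proof}
We use induction on $\dim K$. Since $U$ contains arbitrarily many disjoint open boxes, we may assume that $K$ is a single box. If it is a point, take $F=K$. Otherwise, permute coordinates so that the first is non-constant on $K$ and the last is constant.

Take disjoint open boxes $U_1,U_2\subset U$. Let $\rho$ be given by Lemma~\ref{lem:small} for $U_1$, cover $K$ by $r$ open boxes of diameter at most $\rho$, and let $\eta$ be given by that lemma. Apply the induction hypothesis to $K'=\{y\in K: y_1\in\Sigma_\eta\}$ and $U_2$. This gives $F$ and, for each $N_F$, a neighborhood $N'$ of $K'$ such that $N'\setminus N_F$ packs into $U_2$.

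By compactness, a small enough neighborhood $N$ of $K$ has three properties: it is covered by the $r$ boxes, its last coordinate varies by at most $\eta$, and $y_1\notin\Sigma_\eta$ on the closure of $N\setminus N'$. Then $N\setminus N'$ packs into $U_1$.
\end{proof}

Neighborhoods of the exceptional points need not pack into $U$, because $\overline U$ may contain no point of the same denominator. We handle them by a paradoxical decomposition.

\begin{lemma}\label{lem:germ}
Let $z\in\QQ^d$ have denominator $q\notin\Phi$ and let $U$ be an admissible open box. Then $z$ has an admissible neighborhood $N'$ with $N'\preceq U$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:small} with $r=d$. Let $N$ be an admissible open cube around $z$ of diameter at most $\eta$, so small that for $y\in\overline N$ we have $y_i\in\Sigma_\eta$ only if $y_i=z_i$. If $N'$ is a smaller open cube around $z$, then $N\setminus N'$ splits into $d$ pieces, with $y_i\neq z_i$ on the closure of the $i$-th piece. After permuting coordinates on each piece, Lemma~\ref{lem:small} shows that $N\setminus N'\preceq U$.

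Let $R$ be the lower unitriangular matrix with all entries below the diagonal equal to $q$. With $E_{ij}$ denoting the matrix units, put
\[
A_1=(I+qE_{12})RR^{T},\qquad A_2=(I+qE_{21})RR^{T}.
\]
Both matrices lie in $SL_d(\ZZ)$, are congruent to $I$ modulo $q$, and have positive entries. They map the closed positive orthant, minus the origin, into its interior. The images are disjoint, since $y_1>y_2$ on the first and $y_2>y_1$ on the second. Conjugating by diagonal sign matrices, we get such a pair for every orthant.

For $A\equiv I\pmod q$ the map $y\mapsto z+A(y-z)$ is unimodular. Hence two copies of $N'\setminus\{z\}$ pack into $N$ once $N'$ is small enough, and so $N'+N'\preceq N$. The lemma follows from the identity
\[
L_U-L_{N'}=(L_U-L_{N\setminus N'})+(L_N-2L_{N'}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We proceed in two steps.

\step{Step 1: Let $Y$ and an open box $U$ be admissible, let $\eta>0$, and let $\tau_i=0$ for some $i$. Then $Y\preceq Y'+U$ for an admissible $Y'$ within distance $\eta$ of the translate of $Y$ by $\tau$.}

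Let $K$ consist of the points with $y_i\in\Sigma_\eta$ in a closed box containing $\overline Y$. Take disjoint open boxes $U_1,U_2\subset U$ and let $F$ be given by Lemma~\ref{lem:thin} for $K$ and $U_1$. For $z\in F\cap\overline Y$, choose a neighborhood by Lemma~\ref{lem:germ}, using a separate box in $U_2$ for each $z$. For the other $z\in F$, choose a neighborhood that misses $Y$. Lemma~\ref{lem:thin} now gives a neighborhood $N$ of $K$ with $Y\cap N\preceq U$. Let $Y'$ be the image of $Y\setminus N$ under Lemma~\ref{lem:shear}.

\step{Step 2: The general case.}
Choose an open box $U\subset X$ and a rational $\lambda>1$ with $\lambda^d\vol Y<\vol(X\setminus U)$. Cut $Y$ into pieces $Y_1,\dots,Y_a$ by a grid of rational mesh $h$. As $h\to0$ we have $ah^d\to\vol Y$. So for small $h$, the set $X\setminus U$ contains $a$ disjoint open cubes $C_s$ of side $\lambda h$. Every vector is a sum of two vectors that each have a zero coordinate. Two applications of Step~1 with $\eta<(\lambda-1)h/4$ therefore give $Y_s\preceq C_s+U_s+U_s'$, for any open boxes $U_s,U_s'\subset U$. Choose these $2a$ boxes disjoint and sum over $s$.
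\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The condition is (C) for $L_X-L_Y$, so it is necessary. It is sufficient by Proposition~\ref{prop:compare} with $\Phi=\emptyset$ and Lemma~\ref{lem:points}.
\end{proof}

\section{Differences of Ehrhart functions}\label{sec:group}

We now determine the groups in which the subtraction takes place.

\begin{proposition}\label{prop:group}
Let $d\geq2$ and let $L$ be an integer-valued quasipolynomial of degree at most $d$ such that $c_d$ is constant and $c_{d-1}+c_{d-1}^-$ is a gcd-function.
\begin{enumerate}[\rm(1)]
\item If $d\geq3$ and $P_L$ and $P_{L^-}$ vanish on $\Phi$, then $L\in\Gamma_d^\Phi$.
\item If $d=2$ and $L-L^-\in W$, then $L\in\Gamma_2$.
\end{enumerate}
\end{proposition}

The coefficients $c_j$ with $j\geq1$ only have to be produced up to a multiple, because we can multiply by short intervals. The real difficulty is to produce $c_0$ exactly.

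\subsection{Odd periodic functions}

The following fact is classical.

\begin{lemma}\label{lem:saw}
Every odd periodic function $\ZZ\to\QQ$ has a non-zero integer multiple in $\Gamma_1$.
\end{lemma}

\begin{proof}
Let $m$ be a period and let $s_j(k)=((jk/m))$, where $((x))=\{x\}-\frac12$ for $x\notin\ZZ$ and $((x))=0$ for $x\in\ZZ$. Then $2ms_j\in\Gamma_1$. It suffices to show that an odd function $\psi$ on $\ZZ/m$ orthogonal to all $s_j$ vanishes.

Put $g(n)=\sum_{k\bmod m}\psi(k)\sin(2\pi nk/m)$. The Fourier series of $((x))$ gives $\sum_{n\geq1}g(jn)/n=0$ for all $j$. If $g\neq0$, take the largest $e\mid m$ such that $g(eu)\neq0$ for some unit $u$ modulo $m/e$. Then $g(eu)=\sum_\chi a_\chi\chi(u)$ for all $u\in\ZZ$, where $\chi$ runs over the odd Dirichlet characters modulo $m/e$. Hence $\sum_\chi a_\chi\chi(u)\sum_n\chi(n)/n=0$ for all $u$. By Dirichlet's theorem the inner sums are non-zero, so all $a_\chi$ vanish. This contradiction shows $g=0$, and thus $\psi=0$.
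\end{proof}

By the example in Section~\ref{sec:prelim}, the multiple cannot be omitted. However, for certain functions it can be made prime to any given prime. Put $b=4$ if $\ell=2$ and $b=3$ if $\ell=3$.

\begin{lemma}\label{lem:washington}
Let $p$ be a prime, $\ell\in\{2,3\}\setminus\{p\}$ and $s\geq1$. Let $M$ be a sufficiently large power of $\ell$, let $i\equiv1\pmod b$ and put $i'=i+M/\ell^s$. Let $A$ be the function of period $M$ that is $1$ at $i$ and $-i'$, is $-1$ at $i'$ and $-i$, and is $0$ elsewhere. Then, for some integer $c$ prime to $p$, the function $cA$ is an integer combination of functions
\begin{equation}\label{eq:gens}
(1-\eps_\ell(k))\bigl(\fl{uk/M}-\fl{u'k/M}\bigr),\qquad u,u'>0\text{ prime to }\ell.
\end{equation}
\end{lemma}

\begin{proof}
The group $C$ of units $u\equiv1\pmod b$ in $\ZZ/M$ is a cyclic $\ell$-group, and $(\ZZ/M)^\times=C\times\{\pm1\}$. Let $\gamma$ generate $C$ and let $H\subset C$ be the subgroup of order $\ell^s$. We identify an odd integer-valued function $B$ of period $M$, supported on the units, with $\sum_{u\in C}B(u)[u]\in\ZZ[C]$. Then $A=[i]-[i']$ lies in the ideal $I=\ker(\ZZ[C]\to\ZZ[C/H])$.

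Let $r=5-\ell$ be the other prime in $\{2,3\}$, and put
\[
h(u)=\fl{ru/M}-r\fl{u/M},\qquad\theta=\sum_{u\in C}h(u)[u],\qquad\xi=([\gamma]^{-1}-1)\theta.
\]
The function $h$ has period $M$, and $h(u)+h(-u)=r-1$ for units $u$. So for $v\in C$ the function $(1-\eps_\ell(k))(h(v\gamma k)-h(vk))$ is odd. It is a combination of the functions \eqref{eq:gens}, and it corresponds to $[v]^{-1}\xi$.

Let $c$ be the determinant of multiplication by $\xi$ on the free abelian group $I$. Then $cI\subset\xi I$, so it remains to show that $p\nmid c$. Modulo $p$, the number $c$ is the product of the values $\chi(\xi)=(\chi(\gamma)^{-1}-1)\chi(\theta)$ over the characters $\chi:C\to\overline\FF_p^\times$ that are non-trivial on $H$. Suppose that $\chi(\theta)=0$ for such a character.

\step{The sum vanishes on each coset of a small subgroup.}
Let $\FF$ be the field generated over $\FF_p$ by the $\ell^2$-th roots of unity, and let $\ell^a$ be the exact power of $\ell$ dividing $|\FF|-1$. As $|\ker\chi|<\ell^s$ and $M$ is large, $\chi(\gamma)$ has order $\ell^t$ with $t\geq a$. The subgroup $C_0=\chi^{-1}(\FF^\times)$ has index $\ell^{t-a}$, and its order $\kappa$ satisfies $\ell^2\leq\kappa\leq\ell^{s+a}$.

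Since $a\geq2$, the exact power of $\ell$ dividing $|\FF|^n-1$ is $\ell^a$ times the one dividing $n$. So $\chi(\gamma)$ has degree $\ell^{t-a}$ over $\FF$, and the values of $\chi$ on coset representatives of $C_0$ are linearly independent over $\FF$. It follows that $\sum_{u\in wC_0}h(u)\chi(u)=0$ for every $w\in C$.

\step{Two neighboring cosets give different sums.}
Put $M'=M/\kappa$, so that $C_0$ consists of the classes $1+jM'$. If $0<w<M'$ and $w\equiv1\pmod\kappa$, then $w(1+jM')\equiv w+jM'\pmod M$. Dividing the sum over $wC_0$ by $\chi(w)$, we obtain
\[
\sum_{j=0}^{\kappa-1}\left\lfloor\frac{\fl{rw/M'}+rj}{\kappa}\right\rfloor\chi(1+jM')=0.
\]
As $\kappa$ is bounded and $M$ is large, we can use this once with $\fl{rw/M'}=0$ and once with $\fl{rw/M'}=1$. The two sums differ only in the term with $rj\equiv-1\pmod\kappa$, and there they differ by the root of unity $\chi(1+jM')$. This is a contradiction.
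\end{proof}

\subsection{Periodic functions from triangles and pyramids}

For $Q\geq0$ put $[Q]=\{1,\dots,Q\}$. By reciprocity, all elements of $\Gamma_d^{[Q]}$ vanish for $1\leq|k|\leq Q$. The next lemma is a partial converse. It is trivial for $Q=0$, which is the only case needed for partial complexes.

\begin{lemma}\label{lem:far}
Let $d\geq2$, let $w$ be an integer combination of indicator functions of partial complexes in $\RR^d$, and let $L_w$ be the same combination of Ehrhart functions. Suppose that $w$ is constant near each point whose denominator lies in $\{2,\dots,Q\}$, and that $L_w(k)=0$ for $1\leq|k|\leq Q$. Then $L_w\in\Gamma_d^{[Q]}$.
\end{lemma}

\begin{proof}
Let $Q\geq1$ and compute modulo $\Gamma_d^{[Q]}$. Only small neighborhoods of the points of denominator at most $Q$ contribute, and the choice of neighborhoods does not matter. By transitivity, all points of a given denominator $n\in\{2,\dots,Q\}$ have neighborhoods of the same class. This class occurs with total coefficient $P_{L_w}(n)=0$.

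Near each lattice point, $w$ is a combination of relatively open unimodular cones. Let $b_j$ be the class of the part near the apex of such a cone with $j$ generators. For $j\geq2$, subdividing along the sum of two generators gives $b_j=2b_j+b_{j-1}$. Hence $L_w\equiv xb_0+yb_1$ with $x,y\in\ZZ$. At $k=1$ and $k=-1$, the point $b_0$ takes the values $1,1$ and the open segment $b_1$ takes the values $0,-1$. So $x=y=0$.
\end{proof}

For positive rational $\alpha$ and $\beta$, the triangle $T(\beta,\alpha)=\{(x,y):0<x\leq\beta,\ 0<y\leq\alpha x\}$ satisfies
\begin{equation}\label{eq:triangle}
L_{T(\beta/e,\,e\alpha)}(k)=\sum_{0<t\leq\beta k}\eps_e(t)\fl{\alpha t}.
\end{equation}

\begin{proposition}\label{prop:periodic}
Let $f:\ZZ\to\ZZ$ be periodic, with $f(k)=0$ for $1\leq|k|\leq Q$. Then $f\in\Gamma_3^{[Q]}$. If $f$ is even, then $f\in\Gamma_2^{[Q]}$.
\end{proposition}

\begin{proof}
Choose an even period $m>2Q$ that has a prime factor greater than $\max(Q,3)$. Let $\delta_j$ be the indicator function of $j+m\ZZ$. Both $\delta_0=\eps_m$ and $\delta_{m/2}=\eps_{m/2}-\eps_m$ lie in $\Gamma_1^{[Q]}$. So the following two steps prove the proposition.

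\step{Step 1: $\delta_j+\delta_{-j}\in\Gamma_2^{[Q]}$ for $Q<j<m-Q$.}
Fix a prime $p$. Choose $\ell$, $s$ and $M$ as in Lemma~\ref{lem:washington}, with $\ell^s>m$. As $M$ is large, we can choose $i\equiv 1\pmod b$ such that
\[
\frac{j-1}m<\frac iM<\frac jm<\frac{i'}M<\frac{j+1}m.
\]
The function $y\mapsto\sum_{0<t\leq y}A(t)$ has period $M$. On $[0,M)$ it is the sum of the indicator functions of $[i,i')$ and $[M-i',M-i)$. Therefore
\[
\sum_{0<t\leq Mk/m}A(t)=\delta_j(k)+\delta_{-j}(k).
\]
By Lemma~\ref{lem:washington} and \eqref{eq:triangle}, we have $c(\delta_j+\delta_{-j})=L_w$ with $p\nmid c$, where $w$ is a combination of differences of two triangles
\[
T\Bigl(\frac M{em},\frac{eu}M\Bigr)\quad\text{and}\quad T\Bigl(\frac M{em},\frac{eu'}M\Bigr),\qquad e\in\{1,\ell\}.
\]
Such a difference is locally constant off the line $x=M/(em)$ and the two closed hypotenuses. All rational points on the line have denominator greater than $Q$, by the choice of $m$. If a point $(x,y)$ on a hypotenuse has denominator $n\leq Q$, then $M/e$ divides $nx$, because $u$ and $u'$ are prime to $\ell$. But $0\leq nx\leq nM/(em)<M/e$, so the point is the origin.

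Lemma~\ref{lem:far} now gives $c(\delta_j+\delta_{-j})\in\Gamma_2^{[Q]}$. As $p$ varies, the integers $c$ have no common prime factor, and the claim follows.

\step{Step 2: $\delta_j\in\Gamma_3^{[Q]}$ for $Q<j<m-Q$.}
For $X\subset\RR^2$, the pyramid $\{(ty,t):y\in X,\ 0<t\leq1\}$ has Ehrhart function $\sum_{t=1}^kL_X(t)$. If $\overline X$ has no point of denominator at most $Q$, then the only such point in the closed pyramid is its apex.

Let $Q<j<m-Q-1$ and put $g=\delta_j-\delta_{-1-j}$. Then $g(k)=0$ for $|k|\leq Q$, and $g(k)-g(k-1)$ is the function
\[
(\delta_j+\delta_{-j})-(\delta_{j+1}+\delta_{-j-1})\in\Gamma_2^{[Q]}.
\]
Taking pyramids and applying Lemma~\ref{lem:far}, we get $g\in\Gamma_3^{[Q]}$. Subtracting $g$ from $\delta_j+\delta_{-j}$ gives $\delta_{-j}+\delta_{-1-j}\in\Gamma_3^{[Q]}$. Thus this group contains $\delta_n+\delta_{n+1}$ for all $Q<n<m-Q-1$. Since it contains $\delta_{m/2}$, the claim follows.
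\end{proof}

\subsection{Reduction to periodic functions}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
In case (2) we take $\Phi=\emptyset$. Let $Q=\max(\Phi\cup\{0\})$, so that $\Gamma_d^{[Q]}\subset\Gamma_d^\Phi$. By Lemma~\ref{lem:nec}, subtracting an element of $\Gamma_d^\Phi$ from $L$ preserves the hypotheses.

\step{Step 1: We may assume $L(k)=0$ for $1\leq|k|\leq Q$.}
For $n\in[Q]\setminus\Phi$, take a point $z$ of denominator $n$. Take also an open segment ending at $z$ whose closure has no other point of denominator at most $Q$. Subtracting multiples of their Ehrhart functions changes the pair $(P_L(n),P_{L^-}(n))$ by multiples of $(1,1)$ and $(0,-1)$, and changes no other such pair with argument in $[Q]$. So we can make $P_L$ and $P_{L^-}$ vanish on $[Q]$.

\step{Step 2: We may assume that $L$ is periodic.}
We remove $c_j$ for $j=d,\dots,1$ in turn. At each stage, $Nc_j\in\Gamma_{d-j}$ for some $N\geq1$. For $j=d$ this is clear. For $j=d-1$ it follows from Lemma~\ref{lem:saw}, since the even part of $c_{d-1}$ is a gcd-function. For $j\leq d-2$, apply Lemma~\ref{lem:saw} to the odd part and Proposition~\ref{prop:periodic}, with $Q=0$, to the even part.

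After replacing $N$ by a multiple, we find a half-open rational interval $I$ of length $1/N$ whose closure has no point of denominator at most $Q$. Since $L_I(k)-k/N$ is periodic, the function
\[
Nc_j(k)\,k^{j-1}L_I(k)\in\Gamma_d^{[Q]}
\]
has leading term $c_j(k)k^j$. Subtracting it preserves the outcome of Step~1.

\step{Step 3: The periodic case.}
If $d\geq3$, apply Proposition~\ref{prop:periodic}. If $d=2$, then $A=L-L^-$ is an odd periodic element of $W$. The function $S(k)=\sum_{t=1}^kA(t)$ is periodic and satisfies $S-S^-=A$. The group $W$ is generated by the $\eps_e$ and the $\eps_e(k)\fl{\alpha k}$ with $\alpha>0$. So $S\in\Gamma_2$, by \eqref{eq:triangle} and $\sum_{t=1}^k\eps_e(t)=\fl{k/e}$. Finally, $L-S$ is even and periodic, and hence lies in $\Gamma_2$ by Proposition~\ref{prop:periodic}.
\end{proof}

\section{What partial complexes count}\label{sec:partial}

The two halves combine as follows.

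\begin{corollary}\label{cor:modpoints}
If $L$ satisfies the hypotheses of Proposition~\ref{prop:group}{\rm(1)} or {\rm(2)} and $c_d>0$, then $L-L_Z\in\Pts$ for an admissible $Z\subset\RR^d$. In case {\rm(2)} we take $\Phi=\emptyset$.
\end{corollary}

\begin{proof}
We have $L=L_X-L_Y$ with admissible $X,Y\subset\RR^d$ and $\vol X-\vol Y=c_d$. Apply Proposition~\ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:plane}]
Condition (A) is necessary because $c_d$ is the volume, and (C) because $P_L$ counts points. The remaining conditions are necessary by Lemma~\ref{lem:nec}. Sufficiency follows from Corollary~\ref{cor:modpoints} with $\Phi=\emptyset$ and Lemma~\ref{lem:points}. Note that for $d=2$ the condition $L-L^-\in W$ implies (B), by comparing coefficients of $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Assume (C). If $L$ is not constant, then its leading coefficient is positive, as $L(p)-L(1)=P_L(p)\geq0$ for all primes $p$. In degree at least $3$, apply Theorem~\ref{thm:main}. In degree at most $2$, the coefficients $f_0^*=P_L(1)$, $f_1^*=P_L(2)$ and $f_2^*=2c_2$ are non-negative integers, so a disjoint union of open unimodular simplices realizes $L$.
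\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A cell of dimension $j$ and index $e$ contributes only on $e\ZZ$, with leading term $v\,\eps_e(k)k^j$. This gives (a) and (d), and shows that only cells of dimension at most $j$ contribute on $D_j$. So (b) and (c) follow from Lemma~\ref{lem:nec}.

Conversely, let $m$ be a common period of $L$ and the terms in (a). Membership of $k$ in $D_j$ depends only on $\gcd(k,m)$. If two terms have the same $e$, we merge them or discard the one of lower degree. This leaves at most one term $v_e\eps_e(k)k^{j_e}$ for each $e$. Let $E=\{e:j_e\geq2\}$.

Put $V_eR(k)=\eps_e(k)R(k/e)$. Then $V_eL_X$ is the Ehrhart function of $\frac1e(X\times\{1\})$, and $V_e\Pts\subset\Pts$. For $e\in E$ let $B_e(k)=k^{j_e-1}\fl{v_ee^{j_e}k}$, the Ehrhart function of a half-open box in $\RR^{j_e}$. With $Y$ the complex in (d), put
\[
L'=L-L_Y-\sum_{e\in E}V_eB_e.
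\]
Then $L'$ has degree less than $j$ on $D_j$ for $j\geq2$, and vanishes elsewhere. By Lemma~\ref{lem:nec}, it satisfies (b) and (c) with the same sets $D_j$.

For $k\in D_j$ with $j\geq2$, let $e(k)$ be the least $e\in E$ with $e\mid k$ and $j_e=j$. Let $R_e(k)=L'(ek)$ if $e(ek)$ is defined and equals $e$, and $R_e(k)=0$ otherwise. Then $R_e$ is the product of $L'(ek)$ with an element of $\Pts$, and it has degree less than $j_e$. Hence $B_e+R_e$ satisfies the hypotheses of Corollary~\ref{cor:modpoints} in dimension $j_e$, with $\Phi=\emptyset$. Therefore
\[
L=L_Y+\sum_{e\in E}V_e(B_e+R_e)
\]
is an Ehrhart function up to an element of $\Pts$, and Lemma~\ref{lem:points} applies.
\end{proof}

\section{The closed case}\label{sec:closed}

Taking the closure of a partial complex adds cells of lower dimension. We cancel their contribution by gluing two copies of a small set $O$ along a suitable subset.

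\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\Phi=\{n:P_L(n)=0\}$. If $L$ is the Ehrhart function of a polytopal complex, then (A) and (C) are clear. The set $\Phi$ is finite by \eqref{eq:growth}, and the complex is admissible because it is closed. So Lemma~\ref{lem:nec} gives (B) and (D). Conversely, assume (A)--(D). Again $\Phi$ is finite.

\step{Step 1: The set $O$.}
By \eqref{eq:growth}, an open cube contains points of all large denominators. So there is an admissible finite union $O_1\subset\RR^d$ of closed cubes, of arbitrarily small volume, whose interior contains a point of every denominator outside $\Phi$. Let $O_2$ be a small admissible closed cube disjoint from $O_1$. We choose them so that $O=O_1\cup O_2$ satisfies $2\vol O<c_d$.

By Corollary~\ref{cor:modpoints}, we have $L-2L_O-L_X\in\Pts$ for an admissible $X\subset\RR^d$. Modulo $\Pts$, the function $B=2L_O+L_{\overline X}-L$ is therefore an integer combination of Ehrhart functions of admissible open simplices in $\RR^d$ of dimension less than $d$.

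\step{Step 2: There are compact admissible $Z\subset O$ and $Z'\subset\RR^d$, of dimension less than $d$, with $B-L_Z+L_{Z'}\in\Pts$.}
Start with $Z=Z'=\emptyset$. Throughout, $B-L_Z+L_{Z'}$ is a combination of simplices as in Step~1. Let $\sigma$ be a simplex of the largest dimension $j\geq1$ that occurs. It suffices to cancel one copy of $\pm L_\sigma$, at the cost of admissible simplices of dimension less than $j$. If $\sigma$ has a negative coefficient, replace $Z'$ by $Z'+\overline\sigma$.

Suppose the coefficient is positive. After a unimodular map, $\sigma$ lies in a closed box $K$ of dimension $d-1$. Let $F$ be given by Lemma~\ref{lem:thin} for $K$ and an open box $U\subset O_2\setminus Z$. For the points $z\in F\cap\overline\sigma$ in turn, we choose a unimodular map $g_z$ that sends $z$ to the interior of $O_1$. We require that $g_z(\aff\sigma)$ lie neither in the affine hull of a cell of $Z$ nor in an earlier $g_{z'}(\aff\sigma)$.

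To see that this is possible, start with any unimodular map sending $z$ to a point $z_0$ in the interior of $O_1$. Let $q$ be the denominator of $z$ and let $v$ be an edge direction of the image of $\sigma$. Choose $u\in\ZZ^d$ parallel neither to $v$ nor to any of the finitely many proper affine subspaces to be avoided. Choose an integral linear form $\lambda$ with $\lambda(u)=0\neq\lambda(v)$. For $t\in\ZZ$, the unimodular map $y\mapsto y+tq\lambda(y-z_0)u$ fixes $z_0$ and sends the direction $v$ to $v+tq\lambda(v)u$. Each subspace is parallel to this direction for at most one $t$.

Now choose disjoint neighborhoods $N_z$ of the points $z\in F$, with $g_z(N_z)\subset O_1$ if $z\in\overline\sigma$ and $N_z\cap\sigma=\emptyset$ otherwise. By Lemma~\ref{lem:thin}, $\sigma\setminus\bigcup N_z$ packs into $U$. Add to $Z$ the closure of its image and the closures of the sets $g_z(\sigma\cap N_z)$. These images meet each other and the old $Z$ in dimension less than $j$. So $L_Z$ grows by $L_\sigma$, up to admissible simplices of dimension less than $j$.

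\step{Step 3: Gluing along $Z$.}
Write $Z$ as a union of polytopes $\{y:a_{si}(y)\leq0\text{ for all }i\}$, where the $a_{si}$ are affine forms with integer coefficients. Put $f=\min_s\max(0,\max_ia_{si})$, or $f=1$ if $Z$ is empty. The map $y\mapsto(y,f(y))$ preserves denominators, and $f$ vanishes exactly on $Z$. So the union of $O\times\{0\}$ and the graph of $f$ over $O$ has Ehrhart function $2L_O-L_Z$. Adding disjoint copies of $\overline X$ and $Z'$, we obtain a compact admissible $Y\subset\RR^{d+1}$ with $L_Y-L\in\Pts$.

\step{Step 4: Adjusting points.}
Write $L_Y-L=\sum n_e\eps_e$, where $n_e=P_{L_Y}(e)-P_L(e)$. For $e\in\Phi$ we have $n_e=0$. If $n_e<0$, we add isolated points. If $n_e>0$, then $P_L(e)\geq1$, so $Y$ has two points $z\neq z'$ of denominator $e$. It remains to show that we can identify them, that is, that $L_Y-\eps_e$ is again the Ehrhart function of a polytopal complex.

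We use weighted simplicial complexes, as in \cite{Mu}. Triangulate $Y$ with $z$ and $z'$ among the vertices, and with all simplices of diameter less than $|z-z'|/2$. Refine the triangulation so that the cones over its simplices, placed at height $1$, are unimodular. An open simplex whose vertices have denominators $m_0,\dots,m_j$ then satisfies
\[
\sum_{k\geq1}L_\sigma(k)t^k=\prod_{i=0}^j\frac{t^{m_i}}{1-t^{m_i}}.
\]
So $L_Y$ depends only on the abstract simplicial complex and the denominators $m_v$ of its vertices. Conversely, any abstract complex with positive integer weights $m_v$ is realized in this way by placing the vertex $v$ at $1/m_v$ times the $v$-th unit vector.

The vertices $z$ and $z'$ are not adjacent and have no common neighbor. Identifying them therefore gives a simplicial complex with one vertex fewer and the same faces of positive dimension. Its Ehrhart function is $L_Y-\eps_e$. After finitely many such steps we reach $L$.
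\end{proof}

\end{document}
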